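\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\ve}[1]{\mathbf{#1}}
\newcommand{\nn}[1]{\|#1\|_n}
\newcommand{\tht}{\boldsymbol{\theta}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{Checksum Codes for Many-to-One Interference Channels:
A Short Proof of the Zhu--Gastpar Rate Region}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rate region of Zhu and Gastpar for the Gaussian cognitive many-to-one
interference channel is derived from first principles, for all values of its
parameters. The chain of good nested lattices in the original proof is replaced
by one random linear checksum with values on the circle. Messages are short arcs
of the circle, and sums of codewords can be decoded because a sum of short arcs
is short. The analysis uses only Chebyshev's inequality, the union bound and the
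ratio of the volumes of two balls. The resulting codes are deterministic, and
every codeword meets the power constraint. The rate region, the constant gap
result and the capacity result for the channel without cognitive messages follow
as special cases.
\end{abstract}

\section{Introduction}

In the information-theoretic model of \textit{cognitive radio} \cite{DMT}, a
secondary transmitter knows the primary message in advance. It can relay that
message, and it can precode its own signal against the interference that the
relaying creates. When $K$ such transmitters are heard by one primary receiver,
their own signals add up to a strong disturbance. Structured codes are useful in
this situation, because the receiver can deal with the sum of the interfering
codewords without finding its terms \cite{BPT}.

Zhu and Gastpar \cite[Theorem 1]{ZG} obtained a rate region for this network by
combining compute-and-forward \cite{NG}, successive decoding of integer sums
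\cite{Nazer} and dirty-paper coding \cite{Costa}, with a separate scaling for
each user. Their proof rests on the existence of nested lattices that are good
for channel coding and for quantization, and most of its difficulty lies in the
results about those lattices.

This paper proves the same theorem without good lattices and without quoting any
coding theorem. The rate region and the signal design are those of \cite{ZG}.
Our contribution is a simpler code and a simpler error analysis.

The idea is to give each point $\ve u$ of a fine cubic grid a random linear
\textit{checksum} $\phi(\ve u)\in\mathbb R/\mathbb Z$. A message is an arc, and
the encoder looks in a ball for a point whose checksum falls in that arc. The
checksum of an integer sum of codewords then lies in a known short arc, which
singles out the sum among the grid points near a linear estimate of it. Since
all users share $\phi$, their codewords depend on each other and on $\phi$. We
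handle this by making the arcs so short that each encoder has only a constant
number of choices on average. A union bound over all choices then reduces the
analysis to independent uniform points in balls, at the cost of a constant
factor.

Several ingredients come from earlier work. Recovering a sum through a common
linear hash is due to K\"orner and Marton \cite{KM}, and searching a bin for a
suitable codeword is the method of Gel'fand and Pinsker \cite{GP}. Covering and
packing by pairwise independence are standard for linear ensembles
\cite{MM}, \cite{PP}. Limiting the number of choices has a precedent in the
Markov lemma of Padakandla and Pradhan, which bounds the binning rates from
above as well as from below (see \cite[Section I]{Lim}). Codes defined by one
weighted sum go back to Varshamov and Tenengolts \cite{VT}. The preimages of
arcs under $\phi$ are shifted Bohr sets \cite[Ch.~4]{TV}, and codes that are
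only approximately closed under addition are studied over finite alphabets in
\cite{HSP}. We count grid points by comparing volumes, as is done for example in
\cite{OE}. We know of no earlier use of a checksum on the circle to prove
compute-and-forward rates.

Section \ref{sec:model} fixes the model, and Section \ref{sec:conv} recalls what
the existing methods of proof require. Section \ref{sec:scheme} contains the
code, the theorem and its proof. Section \ref{sec:noncog} treats the channel
without cognitive messages.

Logarithms are binary, $\log^+x=\max\{\log x,0\}$, $\bar x=1-x$ and
$[a:b]=\{a,\ldots,b\}$. For $\ve x\in\mathbb R^n$ we write
$\nn{\ve x}=\|\ve x\|/\sqrt n$, so that $\nn{\ve x}^2$ is the power of $\ve x$.
An interval of real numbers also denotes its image in the circle
$\mathbb T=\mathbb R/\mathbb Z$, which we call an arc. A long interval covers
the whole circle.

\section{System Model and Problem Statement}\label{sec:model}

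There are $K+1$ users. Over $n$ channel uses the receivers observe
\begin{equation}\label{eq:channel}
\begin{aligned}
\ve y_0&=\ve x_0+\sum_{k=1}^K b_k\ve x_k+\ve z_0,\\
\ve y_k&=h_k\ve x_k+\ve z_k,\qquad k\in[1:K].
\end{aligned}
\end{equation}
The gains are fixed real numbers, and $\ve z=(\ve z_0,\ldots,\ve z_K)$ has
independent standard Gaussian entries. Receiver $k$ wants a message $W_k$. The
messages are independent, and $W_k$ is uniform on $[0:M_k-1]$. For a given
$P>0$ we require $\nn{\ve x_k}^2\le P$ of every transmitted vector. This implies
the constraint on expected power used in \cite{ZG}.

\begin{definition}[Message configurations]
In the \textit{cognitive} channel, $\ve x_k$ is a function of $(W_0,W_k)$. In
the \textit{non-cognitive} channel, it is a function of $W_k$ alone.
\end{definition}

\begin{definition}[Achievable rates]
A tuple $(R_0,\ldots,R_K)$ of nonnegative reals is \textit{achievable} if, for
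every $\delta>0$ and all large $n$, there is a code with
$\frac1n\log M_k\ge R_k-\delta$ for all $k$ under which all receivers are
correct with probability at least $1-\delta$.
\end{definition}

By this definition, the set of achievable tuples is closed.

\section{Conventional Proof Techniques}\label{sec:conv}

Two methods are in use for rate regions of this kind. We recall them for
comparison only.

\begin{itemize}
\item \textbf{Nested lattices.} The proof in \cite{ZG} takes $2(K+1)$ good
nested lattices from \cite{NCL}, which builds on \cite{EZ}. It replaces the
effective noise by Gaussian noise through an argument of \cite{NG}, and it
follows the noise through the successive sums by an induction
\cite[Appendix A]{ZG}. The simplest complete route known to us substitutes the
results of Ordentlich and Erez \cite{OE} for the imported ones. One then has to
show that a random Construction~A chain is good for quantization, that it is
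good for coding, and that mixtures of noise and Voronoi dithers rarely exceed
their mean power by a fixed factor. Further simplifications for the
point-to-point channel appear in \cite{Qi} and \cite{CDL}.

\item \textbf{Nested linear codes.} The works \cite{PP}, \cite{Lim} and
\cite{Pastore} use typicality over a finite field and cover much more general
channels, although they do not state the theorem considered here. They need
covering, packing and Markov lemmas for dependent codebooks. To reach Gaussian
inputs, \cite{Lim} and \cite{Pastore} also embed the integers in a large field
and pass to the limit in quantized entropies.
\end{itemize}

In the proof below, the only covering statement is the variance computation of
Lemma \ref{lem:search}, and the only packing statement is one union bound in
Lemma \ref{lem:good}. Inequality \eqref{eq:transfer} does the work of a Markov
lemma. Unequal rates and powers correspond to arcs of unequal lengths, so there
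is no nesting order to choose. No primes, Voronoi shaping regions or entropies
occur.

\section{A Checksum Based Scheme for Cognitive Many-to-One Channels}
\label{sec:scheme}

\subsection{Checksum Codes}

Let $\mathbb G=\frac1n\mathbb Z^n$, and let $Q:\mathbb R^n\to\mathbb G$ round
each coordinate to the nearest multiple of $\frac1n$, with ties rounded up. Then
$\nn{Q(\ve x)-\ve x}\le\frac1{2n}$. Put
\[
\mathcal B(\ve x,\rho)=\{\ve u\in\mathbb G:\nn{\ve u-\ve x}\le\rho\}.
\]
The cubes $Q^{-1}(\ve u)$ with $\ve u\in\mathcal B(\ve x,\rho)$ are disjoint and
have volume $n^{-n}$. Their union lies between the $\nn{\cdot}$-balls of radii
$\rho-\frac1{2n}$ and $\rho+\frac1{2n}$ about $\ve x$. Hence, for fixed
$\rho,\tau>0$ and large $n$,
\begin{equation}\label{eq:count}
\max_{\ve x}\frac{|\mathcal B(\ve x,\rho)|}{|\mathcal B(\ve 0,\tau)|}
\le\left(\frac{\rho+\frac1{2n}}{\tau-\frac1{2n}}\right)^{n}
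=O\big((\rho/\tau)^n\big).
\end{equation}

Draw $\tht$ uniformly from $[0,1)^n$, and define the checksum
\[
\phi(\ve u)=n\,\tht^T\ve u \bmod 1,\qquad \ve u\in\mathbb G.
\]
The map $\phi:\mathbb G\to\mathbb T$ is additive. For fixed $\ve u\ne\ve 0$, the
value $\phi(\ve u)$ is uniform on $\mathbb T$. Indeed, some $nu_i$ is a nonzero
integer, and $nu_i\theta_i$ is then uniform modulo $1$ and independent of the
other terms. We use no other property of $\phi$.

As in \cite{ZG}, fix scalings $\beta_0,\ldots,\beta_K>0$, power splits
$\lambda_1,\ldots,\lambda_K\in[0,1]$ and precoding coefficients
$\gamma_1,\ldots,\gamma_K\in\mathbb R$, and set
\[
\sigma_0^2=\beta_0^2P,\qquad \sigma_k^2=\bar\lambda_k\beta_k^2P\quad(k\ge1).
\]
Our code has two further constants, $\epsilon\in(0,1)$ and $m\ge1$, which do not
depend on $n$. For $k\in[0:K]$ let
\[
M_k=\lceil2^{nR_k}\rceil,\quad
\mathcal S_k=\mathcal B(\ve 0,(1-\epsilon)\sigma_k),\quad
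\eta_k=\frac m{|\mathcal S_k|}.
\]
Draw offsets $d_0,\ldots,d_K$ uniformly from $\mathbb T$. The offsets, $\tht$,
the messages and the noise are mutually independent. Message $w$ of User $k$ is
represented by the arc
\[
\mathcal I_k(w)=d_k+[w\eta_k,(w+1)\eta_k).
\]
These $M_k$ arcs lie side by side and fill $\mathcal J_k=d_k+[0,M_k\eta_k)$.

\subsection{Main Result}

\textbf{Encoders.} Every tuple $\ve s=(\ve s_0,\ldots,\ve s_K)$ in
$\mathcal S=\mathcal S_0\times\cdots\times\mathcal S_K$ determines signals
$\hat{\ve x}_k=\ve s_k/\beta_k$, channel inputs $\ve x_k$ and codewords
$\ve u_k\in\mathbb G$ through
\begin{equation}\label{eq:signals}
\begin{aligned}
\ve x_0&=\hat{\ve x}_0, & \ve u_0&=\ve s_0,\\
\ve x_k&=\sqrt{\lambda_k}\,\ve x_0+\hat{\ve x}_k,\ &
\ve u_k&=\ve s_k+Q(\gamma_k\ve x_0),
\end{aligned}
\end{equation}
where $k\ge1$ in the second line. To send $w_k$, User $k$ searches
$\mathcal S_k$ in a fixed order for the first $\ve s_k$ with
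\begin{equation}\label{eq:enc}
\phi(\ve u_k)\in\mathcal I_k(w_k).
\end{equation}
If the search fails, it takes $\ve s_k=\ve 0$. A cognitive user first obtains
$\ve x_0$ by repeating the search of User $0$. User $k$ transmits $\ve x_k$ if
$\nn{\ve x_k}^2\le P$, and $\ve 0$ otherwise.

\textbf{Decoders.} All receivers use one rule. A \textit{step} has an integer
vector $\ve a=(a_0,\ldots,a_K)$, an estimate $\tilde{\ve v}$ of the sum
$\ve v=\sum_ka_k\ve u_k$, and a noise level $N\ge0$. With
$\rho=\sqrt N+\epsilon$, the step returns the point $\ve v'$ that satisfies
\begin{equation}\label{eq:dec}
\ve v'\in\mathcal B(\tilde{\ve v},\rho),\qquad
\phi(\ve v')\in\sum_ka_k\mathcal J_k,
\end{equation}
where the last set is $\{\sum_ka_kt_k:t_k\in\mathcal J_k\}$. If there is not
exactly one such point, the step returns $\ve 0$.

Receiver $0$ performs $L$ steps, one for each row
$\ve a(\ell)=(a_0(\ell),\ldots,a_K(\ell))$ of an integer matrix $\ve A$. In step
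$\ell$ it estimates $\ve v(\ell)=\sum_ka_k(\ell)\ve u_k$ from $\ve y_0$ and the
sums already decoded, using real scalars $\alpha_1,\ldots,\alpha_\ell$ chosen
afresh for each $\ell$:
\begin{equation}\label{eq:est0}
\tilde{\ve v}=\alpha_\ell\ve y_0-\sum_{j<\ell}\alpha_j\ve v(j).
\end{equation}
Write $b_0=1+\sum_{k\ge1}b_k\sqrt{\lambda_k}$ and
$c_k=a_k(\ell)+\sum_{j<\ell}\alpha_ja_k(j)$. The noise level of this step is
\begin{align}
N_0(\ell)={}&\alpha_\ell^2
+\sum_{k\ge1}(\alpha_\ell b_k-c_k\beta_k)^2\bar\lambda_kP\nonumber\\
&+\Big(\alpha_\ell b_0-c_0\beta_0-\sum_{k\ge1}c_k\gamma_k\Big)^2P.
\label{eq:N0}
\end{align}
Let $\mathcal A(L)$ consist of the matrices in $\mathbb Z^{L\times(K+1)}$ whose
rank drops by one when the first column is deleted.\footnote{The definition in
\cite{ZG} mentions $\mathbb F_p$ without specifying $p$, and the proof there
treats $\ve A$ as an integer matrix. We take ranks over $\mathbb Q$. For a given
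matrix they equal the ranks over $\mathbb F_p$ for all large primes $p$.} If
$\ve A\in\mathcal A(L)$, its first column is outside the span of the others, so
some linear combination of its rows equals $(1,0,\ldots,0)$. Receiver $0$
obtains $\ve u_0$ as the same combination of $\ve v(1),\ldots,\ve v(L)$.

Receiver $k\ge1$ has nothing to decode if $R_k=0$. Otherwise it performs one
step, in which $a_k=1$ and all other coefficients vanish. Thus $\ve v=\ve u_k$.
Its estimate is $\tilde{\ve v}=\nu_k\ve y_k$ for a real $\nu_k$, and the noise
level is
\begin{align}
N_k={}&\nu_k^2+(\nu_kh_k-\beta_k)^2\bar\lambda_kP\nonumber\\
&+(\nu_k\sqrt{\lambda_k}\,h_k-\gamma_k)^2P.\label{eq:Nk}
\end{align}
Having found $\ve u_k$, Receiver $k\in[0:K]$ outputs the least message $w$ with
$\phi(\ve u_k)\in\mathcal I_k(w)$, or $0$ if there is none.

The rates are expressed through
\begin{align*}
r_k(\ell)&=\max_{\alpha_1,\ldots,\alpha_\ell\in\mathbb R}
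\frac12\log^+\frac{\sigma_k^2}{N_0(\ell)},\\
q_k&=\max_{\nu_k\in\mathbb R}\frac12\log^+\frac{\sigma_k^2}{N_k}.
\end{align*}
A quotient is read as $0$ if its numerator vanishes, and as $+\infty$ if only
its denominator does.

\begin{theorem}[Zhu and Gastpar]\label{thm:main}
Let $\beta_k,\lambda_k,\gamma_k$ be as above, let $L\ge1$ and
$\ve A\in\mathcal A(L)$, and put $\mathcal L_k=\{\ell:a_k(\ell)\ne0\}$. Suppose
that $r_k(\ell)>0$ whenever $k\in[0:K]$ and $\ell\in\mathcal L_k$. Then every
tuple of nonnegative rates with
\begin{align*}
R_0&\le\min_{\ell\in\mathcal L_0}r_0(\ell),\\
R_k&\le\min\Big\{q_k,\ \min_{\ell\in\mathcal L_k}r_k(\ell)\Big\},
\qquad k\in[1:K],
\end{align*}
is achievable on the cognitive many-to-one channel. An empty minimum imposes no
constraint.
\end{theorem}

We add three remarks before the proof.
\begin{itemize}
\item This is \cite[Theorem 1]{ZG} in full. There, $r_k(\ell)$ is written
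$r_k(\ve a_{\ell|1:\ell-1},\underline\lambda,\underline\beta,\underline\gamma)$,
the sum $\sum_{k\ge1}c_k\gamma_k$ is called $g(\ell)$, and $N_k$ is called
$N_k(\gamma_k)$.
\item Up to rounding, each decoded sum is a linear combination of the signals
$\hat{\ve x}_k$. It can therefore enter \eqref{eq:est0} directly, and no
recursion for the effective noise is needed.
\item The theorem concerns rates. Our codebooks are not lattices, and we make no
claim about error exponents or decoding complexity.
\end{itemize}

\subsection{Proof of Theorem \ref{thm:main}}

In each step, fix the scalars that minimize $N$. They exist because $N$ is a sum
of squares of affine functions of them.

Since the achievable set is closed, we may multiply all rates by a factor
slightly below one. By the positivity hypothesis, we then have $R_k<r_k(\ell)$
for $\ell\in\mathcal L_k$. Also $R_k<q_k$ if $k\ge1$ and $R_k>0$. In every step,
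therefore, $2^{R_k}\sqrt N<\sigma_k$ whenever $a_k\ne0$. Fix $\epsilon$ so small
that, in every step,
\begin{equation}\label{eq:slack}
2^{R_k}\rho<(1-\epsilon)\sigma_k\qquad\text{whenever }a_k\ne0.
\end{equation}

For a given step, any two elements of $\sum_ka_k\mathcal J_k$ differ by an
element of the arc $[-\Delta,\Delta]$, where
\[
\Delta=\sum_k|a_k|M_k\eta_k
=m\sum_{k:\,a_k\ne0}\frac{|a_k|M_k}{|\mathcal S_k|}.
\]
By \eqref{eq:count} and \eqref{eq:slack}, for fixed $m$,
\begin{equation}\label{eq:small}
\Delta\cdot\max_{\ve x}|\mathcal B(\ve x,\rho)|\to0\qquad(n\to\infty).
\end{equation}
In particular $\Delta\to0$. User $0$ has $a_0\ne0$ in some step, and each user
$k\ge1$ with $R_k>0$ has $a_k\ne0$ in its own step. For these users
$M_k\eta_k\to0$, so their message arcs are disjoint once $n$ is large. We assume
this from now on, and we fix the messages $w_0,\ldots,w_K$.

\begin{lemma}\label{lem:search}
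The search of each user fails with probability at most $1/m$.
\end{lemma}

\begin{IEEEproof}
If $\eta_k\ge1$, then \eqref{eq:enc} always holds. Let $\eta_k<1$. A point
$\ve t\in\mathcal S_k$ is an admissible value of $\ve s_k$ exactly when
$\phi(\ve t)+d\in[0,\eta_k)$, where
\[
d=\phi(Q(\gamma_k\ve x_0))-w_k\eta_k-d_k
\]
and the first term is omitted for $k=0$. Since $\ve x_0$ depends only on
$(\tht,d_0)$, the term $d_k$ makes $d$ uniform and independent of $\tht$. So
$\phi(\ve t)+d$ is uniform and independent of $\tht$. For $\ve t'\ne\ve t$, it
is in particular independent of the uniform variable $\phi(\ve t'-\ve t)$. Hence
the variables $\phi(\ve t)+d$, $\ve t\in\mathcal S_k$, are pairwise independent.
The number of admissible points has mean $\eta_k|\mathcal S_k|=m$ and variance
at most $m$. By Chebyshev's inequality it is zero with probability at most
$1/m$.
\end{IEEEproof}

Now take any $\ve s\in\mathcal S$, whether or not the encoders would choose it.
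Compute the inputs, codewords and outputs from \eqref{eq:signals} and
\eqref{eq:channel}. Compute $\ve v$ and $\tilde{\ve v}$ for each step, using the
true earlier sums in \eqref{eq:est0}. All these vectors are functions of
$(\ve s,\ve z)$ alone. Call $\ve s$ \textit{good} if
\begin{enumerate}
\item[(a)] $\nn{\ve x_k}^2\le P$ for all $k$;
\item[(b)] in every step, $\nn{\tilde{\ve v}-\ve v}\le\rho$;
\item[(c)] in every step, no $\ve v'\ne\ve v$ in
$\mathcal B(\tilde{\ve v},\rho)$ has $\phi(\ve v'-\ve v)\in[-\Delta,\Delta]$.
\end{enumerate}
Otherwise call it \textit{bad}. Whether a given $\ve s$ is good depends on
$(\tht,\ve z)$, but not on the offsets or the messages.

\begin{lemma}\label{lem:good}
For fixed $m$,
\[
\pi_n:=\frac1{|\mathcal S|}\sum_{\ve s\in\mathcal S}\Pr(\ve s\text{ is bad})
\to0\qquad(n\to\infty).
\]
\end{lemma}

\begin{IEEEproof}
Let $\ve s$ be uniform on $\mathcal S$ and independent of $(\tht,\ve z)$. Then
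$\pi_n$ is the probability that $\ve s$ is bad, and $\ve s_0,\ldots,\ve s_K$ are
independent.

The set $\mathcal S_k$ is invariant under sign changes and permutations of the
coordinates. So $\mathbb E[\ve s_k\ve s_k^T]=\kappa_k\ve I$, and taking traces
gives $\kappa_k\le\sigma_k^2$. If $\ve t$ is a noise vector, or is $\ve s_j$
with $j\ne k$, it follows that
\[
\mathbb E\big[(\ve s_k^T\ve t/n)^2\big]
=\kappa_k\,\mathbb E\|\ve t\|^2/n^2=O(1/n).
\]
Thus these normalized inner products tend to zero in probability. Moreover,
$\nn{\ve z_j}^2\to1$ in probability, and $\nn{\ve s_k}\le(1-\epsilon)\sigma_k$
always. Expanding the square gives, for fixed reals $f,f_0,\ldots,f_K$,
\begin{multline}\label{eq:power}
\Big\|f\ve z_j+\sum_{k\ge0}f_k\hat{\ve x}_k\Big\|_n^2\\
\le f^2+(1-\epsilon)^2\Big(f_0^2+\sum_{k\ge1}f_k^2\bar\lambda_k\Big)P+o(1),
\end{multline}
where $o(1)$ tends to zero in probability.

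In particular $\nn{\ve x_k}^2\le(1-\epsilon)^2P+o(1)$, so (a) holds with
probability tending to one.

For (b), let $\doteq$ denote equality up to a vector of $\nn{\cdot}$-norm
$O(1/n)$. We have $\ve y_0=\ve z_0+\sum_{k\ge0}b_k\hat{\ve x}_k$ and
$\ve u_0=\beta_0\hat{\ve x}_0$, while
$\ve u_k\doteq\beta_k\hat{\ve x}_k+\gamma_k\hat{\ve x}_0$ for $k\ge1$. In step
$\ell$ of Receiver $0$ this gives
\begin{align*}
\tilde{\ve v}-\ve v&=\alpha_\ell\ve y_0-\sum_{k\ge0}c_k\ve u_k\\
&\doteq\alpha_\ell\ve z_0
+\sum_{k\ge1}(\alpha_\ell b_k-c_k\beta_k)\hat{\ve x}_k\\
&\quad+\Big(\alpha_\ell b_0-c_0\beta_0-\sum_{k\ge1}c_k\gamma_k\Big)
\hat{\ve x}_0,
\end{align*}
and at Receiver $k\ge1$ it gives
\[
\tilde{\ve v}-\ve v\doteq\nu_k\ve z_k+(\nu_kh_k-\beta_k)\hat{\ve x}_k
+(\nu_k\sqrt{\lambda_k}\,h_k-\gamma_k)\hat{\ve x}_0.
\]
Comparing \eqref{eq:power} with \eqref{eq:N0} and \eqref{eq:Nk}, we get
$\nn{\tilde{\ve v}-\ve v}\le\sqrt N+o(1)$ in both cases. As $\rho>\sqrt N$,
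condition (b) holds with probability tending to one.

For (c), condition on $(\ve s,\ve z)$. This fixes $\ve v$ and $\tilde{\ve v}$,
and $\phi(\ve v'-\ve v)$ remains uniform for each grid point $\ve v'\ne\ve v$. A
given step therefore violates (c) with probability at most
$2\Delta\max_{\ve x}|\mathcal B(\ve x,\rho)|$, which tends to zero by
\eqref{eq:small}. There are at most $L+K$ steps, so the lemma follows.
\end{IEEEproof}

We return to the tuple that the encoders choose. Suppose that no search fails and
that this tuple is good. By (a), the vectors $\ve x_k$ are the ones transmitted.
Consider a step whose predecessors at the same receiver were correct. The true
sum $\ve v\in\mathbb G$ satisfies \eqref{eq:dec}, by (b), \eqref{eq:enc} and the
additivity of $\phi$. A second solution $\ve v'$ would have
$\phi(\ve v'-\ve v)\in[-\Delta,\Delta]$, contrary to (c). So all steps are
correct. Each receiver with a message to decode finds its $\ve u_k$, and then
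finds $w_k$ because its message arcs are disjoint.

An error thus requires a failed search, or a bad tuple that satisfies
\eqref{eq:enc} for all $k$. Fix $\ve s\in\mathcal S$ and condition on
$(\tht,\ve z)$. This determines whether $\ve s$ is bad, and it determines every
$\phi(\ve u_k)$. The offsets are still independent and uniform, so the $K+1$
conditions \eqref{eq:enc} hold together with probability at most
$\prod_k\eta_k=m^{K+1}/|\mathcal S|$. By the union bound,
\begin{multline}\label{eq:transfer}
\Pr\big(\text{some bad $\ve s$ satisfies \eqref{eq:enc} for all $k$}\big)\\
\le\frac{m^{K+1}}{|\mathcal S|}\sum_{\ve s\in\mathcal S}
\Pr(\ve s\text{ is bad})=m^{K+1}\pi_n.
\end{multline}
Together with Lemma \ref{lem:search}, this yields
\[
\Pr(\text{error})\le\frac{K+1}{m}+m^{K+1}\pi_n .
\]
Given $\delta\in(0,1)$, take $m=2(K+1)/\delta$. By Lemma \ref{lem:good}, the
right side is at most $\delta$ for all large $n$. The bound does not depend on
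the messages, so it also holds on average over them. Some value of
$(\tht,d_0,\ldots,d_K)$ therefore gives a deterministic code with error
probability at most $\delta$. This code has $M_k\ge2^{nR_k}$, and it meets the
power constraint by construction. Theorem \ref{thm:main} is proved.
\hfill$\blacksquare$

\section{Non-Cognitive Many-to-One Channels}\label{sec:noncog}

The other two theorems of \cite{ZG} are consequences of Theorem \ref{thm:main}.
We derive them for completeness, with the coefficient matrices used there.

\begin{theorem}[{\cite[Theorem 2]{ZG}}]\label{thm:noncog}
If $\lambda_k=\gamma_k=0$ for all $k\ge1$, then Theorem \ref{thm:main} also
holds for the non-cognitive channel, and $q_k=\frac12\log(1+h_k^2P)$.
\end{theorem}

\begin{IEEEproof}
For these parameters and $k\ge1$, neither $\ve x_k$ nor $\ve u_k$ in
\eqref{eq:signals} involves $\ve x_0$, so User $k$ does not need $W_0$. The
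minimum of \eqref{eq:Nk} over $\nu_k$ is $\beta_k^2P/(1+h_k^2P)$.
\end{IEEEproof}

\subsection{Capacity Results for Symmetric Channels}

Let $b_k=b\ge0$ and $h_k=h$ for all $k\ge1$. Without interference, User $0$ has
capacity $C_0=\frac12\log(1+P)$, and each other user has capacity
$C=\frac12\log(1+h^2P)$.

\begin{theorem}[{\cite[Theorem 3]{ZG}}]
On the symmetric non-cognitive channel, if $b\ge|h|\lceil\sqrt P\rceil$, then
all users can simultaneously achieve rates less than half a bit below these
capacities. If $b^2\ge(1+P)(1+h^2P)/P$, then $(C_0,C,\ldots,C)$ is achievable.
\end{theorem}

\begin{IEEEproof}
We begin with the first claim. If $C_0\le\frac12$, give User $0$ a small
positive fraction of the time and the other users the rest, using
point-to-point codes. If $C\le\frac12$, exchange the two fractions. In both
cases every gap is below $\frac12$.

Otherwise $P>1$ and $h^2P>1$. Put $t=\lceil\sqrt P\rceil$, $\beta_0=1$ and
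$\beta_k=b/t$, and let $\ve A$ have the rows $(1,t,\ldots,t)$ and
$(0,1,\ldots,1)$. In the first step, $\alpha_1=1$ gives $N_0(1)=1$. In the
second, $(\alpha_1,\alpha_2)=(-1/t,0)$ gives $N_0(2)=P/t^2\le1$. Since
$\sigma_0^2=P$ and $\sigma_k^2\ge h^2P$, Theorem \ref{thm:noncog} yields
$R_0=\frac12\log P$ and $R_k=\frac12\log(h^2P)$. Both gaps are below $\frac12$.

In the second claim we may assume $h\ne0$, since otherwise only User $0$ needs
to transmit. Put $\beta_0=1$ and $\beta_k=b$, and use the rows $(0,1,\ldots,1)$
and $(1,0,\ldots,0)$. In the first step, $\alpha_1=1$ gives $N_0(1)=1+P$, so
$r_k(1)\ge\frac12\log\frac{b^2P}{1+P}\ge C>0$ for $k\ge1$. In the second,
$\alpha_1=\alpha_2=P/(1+P)$ gives $N_0(2)=P/(1+P)$, so $r_0(2)\ge C_0$. The
claim follows from Theorem \ref{thm:noncog}.
\end{IEEEproof}

\end{document}
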